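\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\xs}{\bm x^{\natural}}

\title{An Unconditional Quadratic Sample Barrier\\ for Fast Sparse Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-sparse signal in $\RR^n$ is determined by $O(s\log n)$ Gaussian magnitude measurements, yet the known fast algorithms need about $s^2\log n$ of them in the worst case. We prove, with no complexity assumption, that the exponent $2$ cannot be lowered by any algorithm that makes polylogarithmically many passes over the measurements and keeps a nearly linear amount of memory. More precisely, let $n$ be at least a fixed power of $s$. If an algorithm with $p$ passes and $b$ bits of memory finds a vector even weakly correlated with the signal from $m$ measurements, then $m+s\ge s^2\min\{1,n/(bp)\}/\polylog(n)$. The algorithm may perform arbitrary computations, and the measurements may be noise-free up to rounding to $\polylog(n)$ bits. The bound is tight up to logarithmic factors at both $m\approx s^2$ and $m\approx s$. It also holds for sparse PCA.
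\end{abstract}

\section{Introduction}

In sparse phase retrieval one must recover a vector $\xs\in\RR^n$ with at most $s$ nonzero entries from
\begin{equation}\label{eq:model}
y_r=|\langle \bm a_r,\xs\rangle|^2,\qquad r=1,\dots,m,
\end{equation}
where the sensing vectors $\bm a_r$ are independent standard Gaussians. This is the basic random model for imaging systems that record intensities and lose phases.

Exhaustive search recovers $\xs$ stably, up to sign, from $m=O(s\log n)$ measurements \citep{eldar}. If the signs of $\langle\bm a_r,\xs\rangle$ are also given, a few iterations of hard thresholding succeed at the same sample size \citep{iht}. Without the signs, the guarantees for thresholded Wirtinger flow \citep{thwf}, SPARTA \citep{sparta}, CoPRAM \citep{copram} and the Newton method of \citet{source} all require $m\gtrsim s^2\log n$. The bottleneck is the initial guess. Fewer samples suffice when the energy of the signal is concentrated on a few entries \citep{copram,xu}. \citet{source} close their paper by naming the quadratic dependence on $s$ as a key challenge.

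These algorithms are fast for a common reason: they sweep through the sensing vectors a small number of times and store only a few vectors of length $n$. We show that this feature alone forces the quadratic dependence.

\subsection{Contributions}

Earlier lower bounds either restrict the form of the computation or rest on an unproved conjecture. Ours restricts only memory and passes. There are three contributions, all for $n$ at least a fixed power of $s$.
\begin{enumerate}
\item We prove a tradeoff between samples, memory and passes for noise-free sparse phase retrieval (Theorem~\ref{thm:free}). With $n\polylog(n)$ bits and $\polylog(n)$ passes, $s^2/\polylog(n)$ samples are necessary. With $s\polylog(n)$ samples, the product of memory and passes must be essentially the size of the whole sensing matrix.
\item The same tradeoff holds with noise and for sparse PCA (Theorem~\ref{thm:noisy}).
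\item Both results follow from a communication bound (Theorem~\ref{thm:main}). Its proof plants the support one coordinate at a time and shows that the algorithm notices none of the steps. This argument remains effective when the memory is large enough to hold many complete sensing vectors.
\end{enumerate}

\paragraph{Notation:} $\|\cdot\|$ is the Euclidean norm, and $\gamma$ is the standard Gaussian measure in the dimension at hand. We write $D(\cdot\|\cdot)$ for relative entropy, $I(\cdot\,;\cdot)$ for mutual information, $\TV$ for total variation distance and $W_1$ for Wasserstein distance. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{Problem Formulation and Related Work}

\subsection{Problem Formulation}

Let $\bm A\in\RR^{m\times n}$ have rows $\bm a_r$. An \emph{algorithm with $p$ passes and $b$ bits} reads $\bm a_1,\dots,\bm a_m$ in order, $p$ times. After each row it replaces its $b$-bit state by an arbitrary measurable function of that state, the exact row and the current time. It may also consult the whole measurement vector and an unlimited random string for free. Its output, a unit vector $\hat{\bm x}$, is a function of the final state and these free inputs.

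We say that the algorithm \emph{weakly recovers} a unit vector $\xs$ if $|\langle\hat{\bm x},\xs\rangle|\ge n^{-1/4}$. This is far less than any refinement stage asks of its initial guess. Measurements have \emph{precision $w$} if each $y_r$ in \eqref{eq:model} is rounded down to a multiple of $2^{-w}$.

The proofs use a more general model. Split the rows into \emph{batches} $t=1,\dots,T$. A \emph{$B$-bit protocol} is a measurable map $\Pi=\Pi(\bm A)$ with at most $2^B$ values, each of whose level sets is a product of one set per batch. Fix the free inputs of an algorithm and record its state at the end of every batch in every pass. Consistency with a given record can be checked batch by batch, so the record is a protocol with
\begin{equation}\label{eq:sim}
B=bpT.
\end{equation}

\subsection{Related Work}

\begin{table}[t]
\centering\small
\caption{Lower bounds of order $s^2$, up to logarithms, for sparse phase retrieval and related models.}
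\label{tab}
\begin{tabular}{llll}
\toprule
Reference & Methods excluded & Data & Conjecture used\\
\midrule
\citet{livor} & A lifted convex program & noise-free & none\\
\citet{wyw} & Statistical queries & noisy & none\\
\citet{arpino} & Low-degree tests & noise-free & none\\
\citet{lbp} & Polynomial time & low SNR & planted clique variant\\
This paper & Near-linear memory, few passes & noise-free, rounded & none\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} lists the main evidence for the quadratic barrier. The result of \citet{lbp}, which builds on \citet{bb}, is the closest in aim. It covers all polynomial-time algorithms, but it assumes a planted clique conjecture and a vanishing signal-to-noise ratio.

Lower bounds from limited memory or communication are known for parity learning \citep{raz}, sparse linear regression \citep{sd}, sparse mean estimation \citep{bgmnw}, detection of one weakly correlated pair of coordinates \citep{dagan}, and tensor PCA and related models \citep{dudeja}. The closest in setting is the work of \citet{garg}, whose multi-pass bounds for planted structures include sparse PCA and are nearly tight for logarithmic memory. To our knowledge, none of these results separates $s$ from $s^2$ samples when the memory is of order $n$ or larger.

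\paragraph{Discussions:} Memory of order $n$ is the case that matters in practice. The initialization of \citet{copram} takes two passes, one for $n$ diagonal statistics and one for an $s\times s$ matrix. Each iteration of \citet{source} takes two more, for a gradient and an $s\times s$ Newton system. Both store $O(n+s^2)$ numbers. More generally, any product $\bm A^T\phi(\bm A\bm v,\bm y)$ with $\phi$ applied entrywise costs one pass. Our bound therefore applies to first-order, power and sparse Newton methods run in finite precision, whatever their loss functions and thresholding rules.

\section{Main Results}

We first describe the hard instances and the idea of the proof, and then state the theorems.

\subsection{Hard Instances}\label{sec:hard}

\subsubsection{A signal with several levels}

Fix an integer $L\ge1$ and let $k=\lfloor s/L\rfloor$. Split $\{1,\dots,(L+1)k\}$ into consecutive \emph{levels} $\lambda=1,\dots,L+1$ of size $k$. For $j$ in level $\lambda$ put $\theta_j=\alpha2^{-\lambda}$, where $\alpha>0$ is chosen so that $\sum_j\theta_j^2=1$. In particular $\theta_j^2\le1/k$. Draw independent $\bm u_j\sim\mathcal N(\bm 0,\bm I_m)$ and set
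\[
\bm z=\sum_{j\le (L+1)k}\theta_j\bm u_j,\qquad y_r=z_r^2 .
\]
The first $L$ levels will be the columns of $\bm A$ on the support. The last level acts as noise, which disappears under rounding when $L$ is large.

\subsubsection{Planting one column at a time}

Independently, draw a standard Gaussian matrix $\bm G$ with columns $\bm g_1,\dots,\bm g_n\in\RR^m$, and i.i.d.\ uniform positions $i_1,\dots,i_{Lk}\in[n]$. Let $\PP_j$ be the model in which $\bm A$ is obtained from $\bm G$ by overwriting column $i_l$ with $\bm u_l$ for $l=1,\dots,j$.

Under $\PP_0$ the matrix is independent of $\bm y$. Under $\PP_{Lk}$, given distinct positions, $\bm A$ is standard Gaussian and
\begin{equation}\label{eq:planted}
\bm z=\bm A\bm x+\sigma\bm e,\qquad \sigma^2=1-\|\bm x\|^2\le4^{-L}.
\end{equation}
Here $\bm x$ has entry $\theta_j$ at position $i_j$ and zeros elsewhere, and $\bm e$ is an independent standard Gaussian vector.

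\subsubsection{Why a short transcript misses every step}

The next planted column is tied to the earlier ones only through a latent vector $\bm\xi$, with squared correlation about $1/s$ per row. Passing from $\PP_j$ to $\PP_{j+1}$ therefore multiplies the law of the transcript by an average over the $n$ possible positions of a product over batches. Each factor is close to $1$ when batches have somewhat fewer than $s$ rows.

Revealing a few random columns makes a typical column nearly independent of $\bm\xi$ given the transcript. This is the pinning method of \citet{montanari} and \citet{rt}. The average over positions is then close to $1$ under two conditions. First, $\bm y$ alone must say little about one column, which holds for $m\ll s^2$. Second, the transcript and the earlier positions must carry much less than $s$ nats of information about $\bm\xi$.

For the second condition, a $B$-bit transcript holds about $B/n$ bits on a typical column, and only a fraction $1/s$ of them concern $\bm\xi$. All $s$ steps together thus reveal about $B/n$ nats. The argument runs to the end whenever $B\ll ns$.

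\subsection{Theoretical Results}

\subsubsection{Noise-free case}

\begin{theorem}\label{thm:free}
There are absolute constants $c,C>0$ such that the following holds. Let $w\ge1$ be an integer, $\Delta=(w+\log n)\log n$, $s\ge C\Delta^6$ and $n\ge s^C$. Suppose that an algorithm with $p$ passes and $b$ bits, given $m$ noise-free Gaussian measurements of precision $w$, weakly recovers each fixed $s$-sparse unit vector with probability at least $1/3$. Then
\begin{equation}\label{eq:tradeoff}
m+s\ \ge\ \frac{c\,s^2}{\Delta^7}\,\min\Big\{1,\ \frac{n}{bp}\Big\}.
\end{equation}
\end{theorem}

Take $w=\polylog(n)$. If $bp\le n\polylog(n)$, then $m\ge s^2/\polylog(n)$, so the sample complexity of \citet{source} is optimal in this class up to logarithmic factors. If $m\le s^{2-\delta}$ with $0<\delta\le1$, then $bp\ge ns^{\delta}/\polylog(n)$. For $m=O(s\log n)$ the bound is again tight up to logarithms, since one may store a rounded copy of $\bm A$ and search exhaustively.

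\subsubsection{Noisy case}

\begin{theorem}\label{thm:noisy}
Let $s\ge C\Delta^6$ and $n\ge s^C$, and let $\epsilon_r$ be independent standard Gaussians. In each model below, weak recovery of each fixed signal with probability at least $1/2$ implies \eqref{eq:tradeoff}.
\begin{enumerate}
\item[(a)] $y_r=\langle\bm a_r,\xs\rangle^2+\tau\epsilon_r$ with $0<\tau\le1$, for $s$-sparse unit signals. Here $\Delta=\log(n/\tau)\log n$.
\item[(b)] $y_r=(\langle\bm a_r,\xs\rangle+\epsilon_r/2)^2$, for signals with $s$ nonzero entries, all equal to $s^{-1/2}$. Here $\Delta=\log n$.
\item[(c)] Sparse PCA: only rows $\bm a_r\sim\mathcal N(\bm 0,\bm I_n+\vartheta\,\xs(\xs)^T)$ are observed, with $\vartheta\in[-1/2,1]$ and signals as in (b). Here $\Delta=\log n$.
\end{enumerate}
\end{theorem}

\subsubsection{Protocols}

Both theorems follow from the next one, which also rules out telling $\PP_{Lk}$ from $\PP_0$.

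\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C_0,C>0$ such that the following holds. Let $\Delta=L\log n$, $s\ge\Delta^6$, $n\ge s^{C_0}$ and $m\le c_0s^2/\Delta^3$. Let $\Pi$ be a $B$-bit protocol whose batches have at most $c_0s/\Delta^4$ rows. Condition the models of Section~\ref{sec:hard} on any $\bm y\in[0,4\log n]^m$. Then the law of $(\Pi,i_1,\dots,i_{Lk})$ under $\PP_{Lk}$ is within total variation distance
\[
\frac{C\Delta^3B}{ns}+\frac Cs
\]
of a law $\QQ$ under which $\Pi$ is distributed as under $\PP_0$ and $\QQ(i_j=i\mid\Pi)\le5/n$ for all $i,j$.
\end{theorem}

All three theorems are proved in Appendix~\ref{app}.

\section{Conclusions and Discussions}

For algorithms with nearly linear memory and polylogarithmically many passes, the worst-case sample complexity of Gaussian sparse phase retrieval is $s^2$ up to logarithmic factors. Within this class, no new initialization can remove the quadratic dependence for all sparse signals.

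The result has three limitations. It does not exclude every polynomial-time algorithm, since such an algorithm may store all of $\bm A$ or make polynomially many passes. It needs $n\ge s^{C}$ for a large constant $C$, which we have not optimized. Finally, the measurements must have finite precision. Some such restriction is necessary for our instances, whose entries take finitely many values, because one exact measurement determines such a signal. It remains open whether the bound holds for exact measurements of generic real signals, and whether \eqref{eq:tradeoff} is tight between its two endpoints.

\appendix
\section{Proofs}\label{app}

Appendix~\ref{app:lemmas} states the lemmas, Appendix~\ref{app:lproofs} proves them, and Appendix~\ref{app:tproofs} proves the theorems. Until Theorem~\ref{thm:main} is proved, we work under its hypotheses, and all probabilities are conditional on $\bm y$. The rows then remain independent, and $z_r=\pm\sqrt{y_r}$ with a uniform sign. A superscript $t$ restricts a vector to batch $t$, and $d$ is the largest batch size. We may assume that $s$ and $n$ are large, since the theorem is trivial otherwise.

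We write $\negl$ for any quantity bounded in absolute value by $Cs^Cn^{-c}$, with constants that do not depend on $C_0$. Since $m,T\le s^2$ and $L,\log n\le s$, sums of such quantities over batches, levels and steps are again $\negl$. The constant $C_0$ is chosen last, so that every $\negl$ term below is at most $1/s$.

\paragraph{Parameters.} Put
\[
\varepsilon=\frac1{\log n},\qquad M=\Big\lfloor\frac{k}{20\log n}\Big\rfloor,\qquad \beta=\frac1M,\qquad R^2=\frac{M}{\log^3n}.
\]
Then $\beta\le C\Delta/s$ and $\beta R^2=\varepsilon^3$. For small $c_0$ we also have $R^2\ge\max\{20d,\log n\}$.

\paragraph{Latent vectors.} For each $\lambda\le L$ fix two disjoint sets of $4M$ indices in level $\lambda+1$. Let $\bm\xi_\lambda$ and $\bm\xi'_\lambda$ be the sums of the $\bm u_j$ over these two sets, divided by $\sqrt{4M}$. Let $\mu^t_\lambda$ be the common law of $\bm\xi^t_\lambda$ and $\bm\xi'^{\,t}_\lambda$. Its coordinates are independent with laws
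\begin{equation}\label{eq:mu}
\tfrac12\mathcal N(a\sqrt{y_r},1-a^2)+\tfrac12\mathcal N(-a\sqrt{y_r},1-a^2),\qquad a=\sqrt M\,\alpha2^{-\lambda}.
\end{equation}
Here $a^2\le M/k$, so $a^2y_r\le1/5$.

\paragraph{Kernel.} On a batch with $d_t$ rows, let $\ell(\bm\xi,\cdot)$ be the density of $\mathcal N(\sqrt\beta\,\bm\xi,(1-\beta)\bm I)$ with respect to $\gamma$:
\begin{equation}\label{eq:ell}
\log\ell(\bm\xi,\bm g)=\frac{2\sqrt\beta\langle\bm\xi,\bm g\rangle-\beta\|\bm\xi\|^2-\beta\|\bm g\|^2}{2(1-\beta)}-\frac{d_t}2\log(1-\beta).
\end{equation}
Let $\pi$ be the projection onto the ball of radius $R$. Let $\hat\ell(\bm\xi,\bm g)$ be the point of $[1-\varepsilon,1+\varepsilon]$ nearest to $\ell(\pi\bm\xi,\pi\bm g)$, and put $\bar\psi^t_\lambda=\int\hat\ell(\bm\xi,\cdot)\,d\mu^t_\lambda(\bm\xi)$.

\paragraph{States.} Independently of everything else, draw $q$ uniformly from $\{0,\dots,\lceil\sqrt n\rceil-1\}$ and a list $\mathcal J$ of $q$ i.i.d.\ uniform column indices. Set
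\[
V=\big(\Pi,\mathcal J,(\bm g_i)_{i\in\mathcal J}\big),\qquad X_j=(i_1,\dots,i_j),\qquad S_j=(V,X_j).
\]
For $0\le j<Lk$, let $\lambda_j$ be the level of $j+1$, and abbreviate $\bm\xi'=\bm\xi'_{\lambda_j}$. For $\lambda_j\le\lambda\le L$ define the following functions of $S_j$:
\begin{align*}
\psi^t&=\EE_j[\hat\ell(\bm\xi'^{\,t},\cdot)\mid S_j],&
F_i^t&=\EE_j[\hat\ell(\cdot,\bm g_i^t)\mid S_j],\\
\Lambda^t_{i,\lambda}(\bm\zeta)&=\EE_j[\ell(\bm\xi'^{\,t},\bm g_i^t)\mid S_j,\ \bm\xi^t_\lambda=\bm\zeta],&
\tilde\Lambda^t_{i,\lambda}(\bm\zeta)&=\EE_j[F_i^t(\bm\xi'^{\,t})\mid S_j,\ \bm\xi^t_\lambda=\bm\zeta].
\end{align*}
Let $\Lambda_i^t$ and $\tilde\Lambda_i^t$ be the last two expectations conditioned on $S_j$ alone. Then $\tilde\Lambda_i^t=\EE_j[\psi^t(\bm g_i^t)\mid S_j]$. We fix regular conditional distributions that are defined for every value of the conditioning variables. Thus $\psi^t$, $F_i^t$ and all $\tilde\Lambda$ always take values in $[1-\varepsilon,1+\varepsilon]$.

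\subsection{Technical Lemmas}\label{app:lemmas}

The first lemma collects published results. For a class $\mathcal F$ of functions, let $\mathfrak R(\mathcal F)=\EE\sup_{f\in\mathcal F}|\frac1n\sum_i\varsigma_if(\bm g_i)|$, where the $\varsigma_i$ are independent uniform signs.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(i)] \citep{ov} If a probability measure $\mu$ has density $e^{-U}$ with $\nabla^2U\succeq\frac12\bm I$, then $W_1(\nu,\mu)^2\le4D(\nu\|\mu)$ for every $\nu$.
\item[(ii)] \citep[Theorem 4.12]{lt} If $\Phi$ is $K$-Lipschitz and $\Phi(0)=0$, then $\mathfrak R(\Phi\circ\mathcal F)\le2K\,\mathfrak R(\mathcal F)$.
\item[(iii)] \citep[Sections 2.3, 2.6, 2.14]{vw} We have $\EE\sup_{f\in\mathcal F}|\frac1n\sum_if(\bm g_i)-\int f\,d\gamma|\le2\mathfrak R(\mathcal F)$. If $\mathcal F$ is obtained by applying one monotone function, bounded by $1$, to members of an $h$-dimensional space of functions, then $\mathfrak R(\mathcal F)\le C\sqrt{h/n}$.
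\end{enumerate}
\end{lemma}

The next lemma shows that clipping is harmless, that $\bm y$ alone says little about one column, and that the kernel contracts information by a factor of order $\beta$ in both directions.

\begin{lemma}\label{lem:kernel}
For all $t$ and $\lambda$:
\begin{enumerate}
\item[(i)] $\int\hat\ell(\bm\xi,\cdot)\,d\gamma=1+\negl$ uniformly in $\bm\xi$, and $\iint|\ell-\hat\ell|\,d\gamma\,d\mu^t_\lambda=\negl$.
\item[(ii)] $\sum_t\|\bar\psi^t_\lambda-1\|^2_{L^2(\gamma)}\le\varepsilon$.
\item[(iii)] For every probability measure $\nu$,
\begin{align*}
\Big\|\int\hat\ell(\bm\xi,\cdot)\,d\nu(\bm\xi)-\bar\psi^t_\lambda\Big\|^2_{L^2(\gamma)}&\le C\beta D(\nu\|\mu^t_\lambda),\\
\Big\|\int\hat\ell(\cdot,\bm g)\,d\nu(\bm g)-1\Big\|^2_{L^2(\mu^t_\lambda)}&\le C\beta D(\nu\|\gamma)+\negl.
\end{align*}
\end{enumerate}
\end{lemma}

Our test functions depend on the transcript, so we need a uniform law of large numbers.

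\begin{lemma}\label{lem:lln}
Let $\phi(u)=\log u$ or $\phi(u)=u^2-1$, and let $\Phi$ be $K$-Lipschitz. Let $\mathcal H$ consist of all functions $H(\bm g)=\Phi(\sum_t\phi(f^t(\bm g^t)))$ in which each $f^t$ is a mixture of the functions $\hat\ell(\bm\xi,\cdot)$. Then
\[
\EE\sup_{H\in\mathcal H}\Big|\frac1n\sum_{i=1}^nH(\bm g_i)-\int H\,d\gamma\Big|\le CKT\sqrt{d/n}.
\]
\end{lemma}

The effect of planting one more column has an exact product form.

\begin{lemma}\label{lem:step}
Let $j<Lk$ and $\lambda_j\le\lambda\le L$.
\begin{enumerate}
\item[(i)] Under $\PP_j$ and given $S_j$, the batches $(\bm G^t,\bm u_1^t,\bm u_2^t,\dots)$, $t\le T$, are independent.
\item[(ii)] Under $\PP_j$, the pairs $(S_j,\bm\xi')$ and $(S_j,\bm\xi_{\lambda_j})$ have the same law.
\item[(iii)] For every $t$ and every bounded $h(S_j,i,\bm\zeta)$ that vanishes when $i$ occurs in $\mathcal J$ or $X_j$,
\[
\EE_{j+1}h(S_j,i_{j+1},\bm\xi_\lambda^t)=\frac1n\sum_i\EE_j\Big[h(S_j,i,\bm\xi_\lambda^t)\,\Lambda^t_{i,\lambda}(\bm\xi_\lambda^t)\prod_{t'\ne t}\Lambda_i^{t'}\Big].
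\]
\end{enumerate}
\end{lemma}

The revealed columns decouple a typical column from the positions and the latent vectors.

\begin{lemma}\label{lem:pin}
Let $j<Lk$, $\lambda_j\le\lambda\le L$ and $W=(X_j,\bm\xi_\lambda,\bm\xi')$. Under $\PP_j$, any two of
\[
\Law(\bm g_i\mid V,W),\qquad\Law(\bm g_i\mid S_j),\qquad\Law(\bm g_i\mid V)
\]
are at total variation distance $\negl$, in expectation and on average over $i\in[n]$. Consequently there is a single $\delta=\negl$ such that, for all $j,t,\lambda$,
\begin{equation}\label{eq:delta}
\frac1n\sum_i\EE_j\big|\Lambda^t_{i,\lambda}(\bm\xi^t_\lambda)-\tilde\Lambda^t_{i,\lambda}(\bm\xi^t_\lambda)\big|\le\delta .
\end{equation}
\end{lemma}

We now define the process to which the planted models will be compared. Call $S_j$ \emph{good} if
\[
\sum_t\|\psi^t-\bar\psi^t_{\lambda_j}\|^2_{L^2(\gamma)}\le\varepsilon .
\]
Put $Y(\bm g)=\sum_t(\psi^t(\bm g^t)^2-1)$. Call $i$ \emph{admissible} for $S_j$ if
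\begin{enumerate}
\item[(A1)] $i$ occurs in neither $\mathcal J$ nor $X_j$;
\item[(A2)] $\EE_j\big[|\Lambda^t_{i,\lambda}(\bm\xi^t_\lambda)-\tilde\Lambda^t_{i,\lambda}(\bm\xi^t_\lambda)|\bigm|S_j\big]\le\sqrt\delta$ for all $t$ and all $\lambda\ge\lambda_j$;
\item[(A3)] $\EE_j[Y(\bm g_i)\mid S_j]\le1$.
\end{enumerate}
Write $\psi(\bm g)=\prod_t\psi^t(\bm g^t)$. By Lemma~\ref{lem:step}(i) and the inequality $u\le e^{u-1}$, condition (A3) gives
\begin{equation}\label{eq:regular}
\EE_j[\psi(\bm g_i)^2\mid S_j]\le e,\qquad\text{and hence}\qquad\prod_t\tilde\Lambda_i^t=\EE_j[\psi(\bm g_i)\mid S_j]\le\sqrt e .
\end{equation}
Let $\mathcal A_j$ be the set of states $S_j$ such that, for every $l<j$, the state $S_l$ is good and $i_{l+1}$ is admissible for it.

For a batch $t$ and a level $\lambda\le L$, the \emph{chain} $\QQ^{t,\lambda}$ is defined as follows. Draw $V$ from its law under $\PP_0$, and independently $\bm\zeta\sim\mu_\lambda^t$. At each time $j=0,\dots,\lambda k-1$, the chain \emph{fails} and stops if $S_j$ is not good. Otherwise put
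\[
v_i=\one\{i\text{ admissible}\}\prod_{t'\ne t}\tilde\Lambda_i^{t'},\qquad \omega_i(\bm\zeta)=v_i\,\tilde\Lambda^t_{i,\lambda}(\bm\zeta).
\]
If $\frac1n\sum_iv_i\ge\frac12$, draw $i_{j+1}$ with probabilities proportional to $\omega_i(\bm\zeta)$. If not, draw it uniformly. By \eqref{eq:regular} we have $v_i\le2$, so every transition probability is at most $5/n$. Let $S_*$ be the final state of the chain.

\begin{lemma}\label{lem:track}
For all $t,\lambda$, all $j\le\lambda k$ and all $h$ with $|h|\le1$,
\[
\EE_{\QQ^{t,\lambda}}\big[\one\{\text{the chain reaches time }j\}\,h(S_j,\bm\zeta)\big]=\EE_j\big[\one_{\mathcal A_j}h(S_j,\bm\xi_\lambda^t)\big]+\negl .
\]
\end{lemma}

The last lemma is the only place where the length of the transcript is used.

\begin{lemma}\label{lem:info}
Let $I^{t,\lambda}=I(\bm\zeta;S_*)$ under $\QQ^{t,\lambda}$. For each $\lambda$, we have $\sum_tI^{t,\lambda}\le Cs\beta B/n+\negl$.
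\end{lemma}

\subsection{Proofs of Technical Lemmas}\label{app:lproofs}

\subsubsection{Proof of Lemma~\ref{lem:kernel}}

\begin{proof}
In one dimension, let $\ell_\varrho(u,\cdot)$ be the density of $\mathcal N(\varrho u,1-\varrho^2)$ with respect to $\gamma$. A Gaussian integral gives
\begin{equation}\label{eq:mehler}
\int\ell_\varrho(u,\cdot)\ell_\varrho(u',\cdot)\,d\gamma=\ell_{\varrho^2}(u,u')\le(1-\varrho^4)^{-1/2}\exp\frac{\varrho^2uu'}{1-\varrho^4}.
\end{equation}

(i) Let $\|\bm\xi\|\le R$ and $\bm g\sim\gamma$. Since $R^2\ge\max\{20d,\log n\}$, we have $\|\bm g\|\le R$ except with probability $n^{-c}$. In that case all terms of \eqref{eq:ell} other than the bilinear one are $O(\varepsilon^3)$. The bilinear term is a centered Gaussian of variance at most $2\varepsilon^3$, so it exceeds $\varepsilon/3$ in absolute value with probability at most $2n^{-c}$. Hence $\ell(\bm\xi,\cdot)=\hat\ell(\bm\xi,\cdot)$ outside a set of measure $\negl$.

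By \eqref{eq:mehler}, $\int\ell(\bm\xi,\cdot)^2d\gamma\le C$. Cauchy--Schwarz then gives $\int|\ell-\hat\ell|\,d\gamma=\negl$. This proves the first claim, because $\hat\ell(\bm\xi,\cdot)=\hat\ell(\pi\bm\xi,\cdot)$ for every $\bm\xi$. For $\|\bm\xi\|>R$ we have $\int|\ell-\hat\ell|\,d\gamma\le3$, and such $\bm\xi$ have $\mu_\lambda^t$-measure $\negl$ by \eqref{eq:mu}. This proves the second claim.

(ii) Let $\psi_*^t=\int\ell(\bm\xi,\cdot)\,d\mu_\lambda^t$. By \eqref{eq:mu}, it is the product over the rows of the batch of $\frac12[\ell_\varrho(\sqrt{y_r},\cdot)+\ell_\varrho(-\sqrt{y_r},\cdot)]$, where $\varrho^2=\beta a^2\le1/k$. By \eqref{eq:mehler},
\[
1+\|\psi_*^t-1\|^2_{L^2(\gamma)}\le\prod_r(1-\varrho^4)^{-1/2}\cosh(2\varrho^2y_r)\le\exp(Cd_t\log^2n/k^2).
\]
For small $c_0$ this gives $\sum_t\|\psi_*^t-1\|^2_{L^2(\gamma)}\le Cm\log^2n/k^2\le\varepsilon/2$. By (i), $\bar\psi_\lambda^t$ is $\negl$-close to $\psi_*^t$ in $L^1(\gamma)$. It is also bounded, so
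\[
\|\bar\psi^t_\lambda-1\|^2_{L^2(\gamma)}\le\|\bar\psi^t_\lambda-1\|_{L^2(\gamma)}\|\psi^t_*-1\|_{L^2(\gamma)}+\negl .
\]
Thus $\|\bar\psi^t_\lambda-1\|^2_{L^2(\gamma)}\le\|\psi^t_*-1\|^2_{L^2(\gamma)}+\negl$, and (ii) follows.

(iii) The map $u\mapsto e^u$ followed by clipping is $2$-Lipschitz. By \eqref{eq:ell}, for $\bm\xi,\bm\xi''$ in the ball of radius $R$,
\[
|\hat\ell(\bm\xi,\bm g)-\hat\ell(\bm\xi'',\bm g)|\le C\sqrt\beta\,|\langle\bm\xi-\bm\xi'',\bm g\rangle|+C\beta R\|\bm\xi-\bm\xi''\| .
\]
We have $\beta R\le\sqrt\beta$, and $\pi$ is $1$-Lipschitz. Therefore $\bm\xi\mapsto\hat\ell(\bm\xi,\cdot)$ is $C\sqrt\beta$-Lipschitz into $L^2$ of any measure whose second moment matrix is at most $2\bm I$. Both $\gamma$ and $\mu_\lambda^t$ are such measures.

Both also satisfy the hypothesis of Lemma~\ref{lem:known}(i). Indeed, the negative log-density of \eqref{eq:mu} has second derivative at least $(1-a^2)^{-1}-a^2y_r(1-a^2)^{-2}\ge\frac12$. The first norm in (iii) is thus at most $C\sqrt\beta\,W_1(\nu,\mu_\lambda^t)\le C\sqrt{\beta D(\nu\|\mu_\lambda^t)}$. The kernel $\hat\ell$ is symmetric, so the same argument applies with the two measures exchanged. Together with (i), this gives the second bound.
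\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:lln}}

\begin{proof}
The function $\log\ell(\pi\bm\xi,\pi\bm g^t)$ of $\bm g^t$ lies in the span of $1$, $\|\pi\bm g^t\|^2$ and the coordinates of $\pi\bm g^t$. By Lemma~\ref{lem:known}(iii), the class $\{\hat\ell(\bm\xi,\cdot)-1\}$ has $\mathfrak R\le C\sqrt{d/n}$. Taking mixtures does not increase $\mathfrak R$. Applying $u\mapsto\phi(1+u)$ costs a constant factor, by Lemma~\ref{lem:known}(ii). Summing over batches costs a factor $T$, and applying $\Phi-\Phi(0)$ costs a factor $2K$. The symmetrization bound in Lemma~\ref{lem:known}(iii) finishes the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:step}}

\begin{proof}
(i) Given $X_j$ and $\mathcal J$, the batches are independent. Conditioning on the revealed columns acts on each batch separately. So does conditioning on $\Pi$, whose level sets are product sets.

(ii) The two index sets defining $\bm\xi_{\lambda_j}$ and $\bm\xi'$ lie in one level, and none of their columns has been planted. Exchanging them preserves the model.

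(iii) Let $\bm u=\sqrt\beta\,\bm\xi'+\sqrt{1-\beta}\,\bm g$, where $\bm g$ is a fresh standard Gaussian vector. Before conditioning on $\bm y$, all vectors below are jointly Gaussian and have independent rows. In each row, both $\bm u$ and $\bm u_{j+1}$ have unit variance and are uncorrelated with $\bm u_1,\dots,\bm u_j,\bm\xi_\lambda$. Their covariances with $\bm z$ also agree, since
\[
\sqrt\beta\cdot\sqrt{4M}\,\alpha2^{-\lambda_j-1}=\theta_{j+1}.
\]
So $(\bm z,\bm u_1,\dots,\bm u_j,\bm\xi_\lambda,\bm u)$ and $(\bm z,\bm u_1,\dots,\bm u_j,\bm\xi_\lambda,\bm u_{j+1})$ have the same law, and this persists given $\bm y$.

We may therefore plant $\bm u$ in place of $\bm u_{j+1}$. For $i$ outside $\mathcal J$ and $X_j$, overwriting column $i$ with $\bm u$ has the same effect on $(S_j,\bm\xi_\lambda)$ as multiplying $\PP_j$ by the density $\prod_t\ell(\bm\xi'^{\,t},\bm g_i^t)$. Take the expectation of this density given $(S_j,\bm\xi_\lambda^t)$ and use (i).
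\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:pin}}

\begin{proof}
We first bound $I(W;\Pi,\bm G)$. The transcript is a function of $(\bm G,X_j,\bm u_1,\dots,\bm u_j)$, and $\bm G$, $X_j$ and the family $(\bm u_l)$ are independent. Hence
\[
I(W;\Pi,\bm G)\le s\log n+I(\bm\xi_\lambda,\bm\xi';\ \bm z,\bm u_1,\dots,\bm u_j).
\]
Fix a row $r$. Let $\eta$ be the $r$th entry of $\sum_{l>j}\theta_l\bm u_l$, divided by $(\sum_{l>j}\theta_l^2)^{1/2}$. Given $\bm y$, we have $\EE\eta^2\le1+y_r$. Given $\bm z,\bm u_1,\dots,\bm u_j$, the $r$th entries of $(\bm\xi_\lambda,\bm\xi')$ have law $\mathcal N(\eta\bm\kappa,\bm I_2-\bm\kappa\bm\kappa^T)$ with $\|\bm\kappa\|^2\le8M/k\le0.4/\log n$. The expected relative entropy of this law with respect to $\mathcal N(\bm 0,\bm I_2)$ is at most $1$. Summing over rows gives $I(W;\Pi,\bm G)\le s\log n+m\le2s^2$.

Now reveal i.i.d.\ uniform indices together with their columns of $\bm G$, one at a time. By the chain rule, the conditional informations that they carry about $W$, given $\Pi$ and the earlier ones, sum to at most $2s^2$. Averaging over $q$ yields
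\[
\frac1n\sum_iI(W;\bm g_i\mid V)\le\frac{2s^2}{\sqrt n}.
\]
Pinsker's inequality compares the first law with the third. The second law is an average of the first, so convexity compares it with the third as well.

To prove \eqref{eq:delta}, replace $\ell$ by $\hat\ell$ in $\Lambda^t_{i,\lambda}$. This costs $\negl$ in $L^1(\PP_j)$ by Lemma~\ref{lem:kernel}(i), since $(\bm\xi'^{\,t},\bm g_i^t)$ has law $\mu^t_{\lambda_j}\otimes\gamma$. Next, by the first part, $\EE_j[\hat\ell(\bm\xi'^{\,t},\bm g_i^t)\mid V,W]$ differs from $F_i^t(\bm\xi'^{\,t})$ by $\negl$, in $L^1(\PP_j)$ and on average over $i$. Finally, take expectations given $(S_j,\bm\xi^t_\lambda)$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:track}}

\begin{proof}
Fix $j<\lambda k$. In this proof, ``on average'' means after multiplying by $\one\{S_j\text{ good}\}$ and taking $\EE_j$.

\emph{Step 1: almost all indices are admissible.} The fraction of indices violating (A1) is $\negl$. The fraction violating (A2) is $\negl$ on average, by \eqref{eq:delta} and Markov's inequality.

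If $S_j$ is good, then $\sum_t\|\psi^t-1\|^2_{L^2(\gamma)}\le4\varepsilon$ by Lemma~\ref{lem:kernel}(ii). Under $\gamma$, the function $Y$ is then a sum of independent terms bounded by $3\varepsilon$. Its mean is at most $4\varepsilon+\negl$ by Lemma~\ref{lem:kernel}(i), and its variance is at most $36\varepsilon$. Bernstein's inequality gives $\gamma(Y>\frac12)\le e^{-c/\varepsilon}=n^{-c}$, so $\int(Y-\frac12)_+\,d\gamma=\negl$. By Lemma~\ref{lem:lln},
\[
\frac1n\sum_i\EE_j\big[(Y(\bm g_i)-\tfrac12)_+\bigm|S_j\big]=\negl\quad\text{on average}.
\]
An index violating (A3) contributes at least $\frac12$ to the sum. Hence the fraction of inadmissible indices is $\negl$ on average.

\emph{Step 2: the weights have total mass close to one.} Treat $\bm\zeta$ as a parameter. Let $\psi_{\bm\zeta}$ be $\psi$ with its $t$th factor replaced by $\EE_j[\hat\ell(\bm\xi'^{\,t},\cdot)\mid S_j,\bm\xi^t_\lambda=\bm\zeta]$. Then $\psi_{\bm\zeta}\le2\psi$. By Lemma~\ref{lem:step}(i), $\omega_i(\bm\zeta)=\EE_j[\psi_{\bm\zeta}(\bm g_i)\mid S_j]$ for admissible $i$. For such $i$ and any $K\ge1$, \eqref{eq:regular} gives
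\[
\big|\omega_i(\bm\zeta)-\EE_j[\min\{\psi_{\bm\zeta}(\bm g_i),K\}\mid S_j]\big|\le4e/K .
\]
For inadmissible $i$ the same difference is at most $K$.

If $S_j$ is good, then $\int\psi^2d\gamma\le\exp\int Yd\gamma\le e$. Also $\int\psi_{\bm\zeta}\,d\gamma=1+\negl$ by Lemma~\ref{lem:kernel}(i). So $\int\min\{\psi_{\bm\zeta},K\}\,d\gamma=1+O(1/K)+\negl$. Apply Lemma~\ref{lem:lln} with $\phi=\log$ and $\Phi(u)=\min\{e^u,K\}$, and use Step 1. On average,
\[
\sup_{\bm\zeta}|Z(\bm\zeta)-1|\le\frac CK+K\cdot\negl,\qquad\text{where}\quad Z(\bm\zeta)=\frac1n\sum_i\omega_i(\bm\zeta).
\]
Taking $K$ to be a small fixed power of $n$ makes the bound $\negl$.

\emph{Step 3: comparison of the transitions.} Let $i$ be admissible. By (A2) and Jensen's inequality, $|\Lambda_i^{t'}-\tilde\Lambda_i^{t'}|\le\sqrt\delta$ for every $t'$. All $\tilde\Lambda$ are at least $1-\varepsilon$, and $v_i\le2$. Using (A2) once more for batch $t$, we get
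\[
\EE_j\Big[\Big|\Lambda^t_{i,\lambda}(\bm\xi^t_\lambda)\prod_{t'\ne t}\Lambda_i^{t'}-\omega_i(\bm\xi^t_\lambda)\Big|\Bigm|S_j\Big]\le CT\sqrt\delta=\negl .
\]
The vector $(\omega_i(\bm\zeta)/n)_i$ is within $\ell_1$ distance $5|Z(\bm\zeta)-1|$ of the transition probabilities of the chain. This is clear if $\frac1n\sum_iv_i\ge\frac12$. Otherwise $Z(\bm\zeta)\le0.6$, while the distance is at most $2$.

Let $\nu_j$ be the law of $(S_j,\bm\xi_\lambda^t)$ under $\PP_j$, restricted to $\mathcal A_j$. By Lemma~\ref{lem:step}(iii), Step 2 and the last two bounds, one step of the chain maps $\nu_j$ to a measure within $\negl$ of $\nu_{j+1}$ in total variation norm, when failed paths are discarded. Under $\PP_0$, the variable $V$ is independent of $\bm\xi_\lambda^t$, so the chain starts exactly from $\nu_0$. A step of the chain does not increase total variation norm. The errors therefore add up over at most $s$ steps.
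\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:info}}

\begin{proof}
In the chain, $\bm\zeta$ is independent of $S_0$. By the chain rule, $I^{t,\lambda}=\sum_{j<\lambda k}I_j^t$, where $I^t_j$ is the information about $\bm\zeta$ carried by $i_{j+1}$ given $S_j$, counted on the event that this step is taken.

\emph{Step 1: the gain in one step.} The quantity $I_j^t$ is at most the expected $\chi^2$ divergence of the transition from any distribution that depends only on $S_j$. A uniform transition contributes nothing. For the others, compare with the distribution proportional to $v_i$, whose probabilities are at most $4/n$. The divergence is at most $\frac Cn\sum_i(\tilde\Lambda^t_{i,\lambda}(\bm\zeta)-1)^2$. Lemma~\ref{lem:track} and Jensen's inequality now give
\[
I_j^t\le C\,\EE_j\Big[\one_{\mathcal A_j}\frac1n\sum_i\big(F_i^t(\bm\xi'^{\,t})-1\big)^2\Big]+\negl .
\]

\emph{Step 2: removing the dependence on the positions.} Let $f_i^t=\Law(\bm g_i^t\mid V)$ under $\PP_j$, and put
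\[
Q^t(V,\bm\xi)=\frac1n\sum_{i\notin\mathcal J}\Big(\int\hat\ell(\bm\xi,\bm g)\,df_i^t(\bm g)-1\Big)^2 .
\]
Let $\mathcal E$ be the set of values of $V$ whose transcript has probability at least $2^{-B}/n$ under $\PP_j$, given $\mathcal J$ and the revealed columns. Then $\PP_j(V\notin\mathcal E)\le1/n$. By Lemma~\ref{lem:pin} and then Lemma~\ref{lem:step}(ii),
\[
I_j^t\le C\,\EE_j\big[\one_{\mathcal A_j}\one_{\mathcal E}(V)\,Q^t(V,\bm\xi^t_{\lambda_j})\big]+\negl .
\]
Apply Lemma~\ref{lem:track} to the chain $\QQ^{t,\lambda_j}$, and drop the indicator that it reaches time $j$. In that chain, $V$ has its $\PP_0$ law and is independent of $\bm\zeta$. Lemma~\ref{lem:kernel}(iii) therefore yields
\[
I_j^t\le C\,\EE_0\Big[\one_{\mathcal E}(V)\int Q^t(V,\cdot)\,d\mu^t_{\lambda_j}\Big]+\negl
\le\frac{C\beta}n\,\EE_0\Big[\one_{\mathcal E}(V)\sum_{i\notin\mathcal J}D(f_i^t\|\gamma)\Big]+\negl .
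\]

\emph{Step 3: the length of the transcript.} Let $V\in\mathcal E$. By Bayes' rule, the $\PP_j$ law of $(\bm g_i)_{i\notin\mathcal J}$ given $V$ has density at most $2^Bn$ with respect to the standard Gaussian measure. Relative entropy with respect to a product measure is superadditive, so
\[
\sum_t\sum_{i\notin\mathcal J}D(f_i^t\|\gamma)\le B+\log n .
\]
Thus $\sum_tI_j^t\le C\beta B/n+\negl$. Summing over the at most $s$ values of $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorems}\label{app:tproofs}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We show that the chains rarely fail. Fix $\lambda\le L$. Let $\mathcal B_j$ be the set of states in $\mathcal A_j$ that are not good, and put
\[
p_\lambda=\sum_{j:\,\lambda_j=\lambda}\PP_j(\mathcal B_j),\qquad
U^t=\sum_{j:\,\lambda_j=\lambda}\EE_j\big[\one_{\mathcal B_j}\|\psi^t-\bar\psi^t_\lambda\|^2_{L^2(\gamma)}\big].
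\]
By the definition of a good state, $\varepsilon p_\lambda\le\sum_tU^t$.

In the chain $\QQ^{t,\lambda}$, define $\varphi=\psi^t-\bar\psi^t_\lambda$, evaluated at $S_*$, if the chain fails at a time $j$ with $\lambda_j=\lambda$. Otherwise set $\varphi=0$. At such a time, $\psi^t=\EE_j[\hat\ell(\bm\xi_\lambda^t,\cdot)\mid S_j]$ by Lemma~\ref{lem:step}(ii). Applying Lemma~\ref{lem:track} at each of these times gives both
\[
U^t=\EE_{\QQ^{t,\lambda}}\|\varphi\|^2_{L^2(\gamma)}+\negl
\qquad\text{and}\qquad
U^t=\EE_{\QQ^{t,\lambda}}\big\langle\hat\ell(\bm\zeta,\cdot)-\bar\psi^t_\lambda,\ \varphi\big\rangle_{L^2(\gamma)}+\negl .
\]
In the second expression, condition on $S_*$ and apply Lemma~\ref{lem:kernel}(iii) to the law of $\bm\zeta$ given $S_*$. The expected relative entropy of that law with respect to $\mu_\lambda^t$ is $I^{t,\lambda}$. Using $\langle f,\varphi\rangle\le\frac12\|f\|^2+\frac12\|\varphi\|^2$, we obtain
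\[
U^t\le C\beta I^{t,\lambda}+\tfrac12U^t+\negl .
\]
Lemma~\ref{lem:info} and the bound $\beta\le C\Delta/s$ now give
\[
\sum_{\lambda\le L}p_\lambda\le\frac{CL\beta^2sB}{\varepsilon n}+\negl\le\frac{C\Delta^3B}{ns}+\negl .
\]
By Lemma~\ref{lem:track}, the same bound holds for the failure probability of $\QQ^{1,L}$.

Let $\QQ$ be the law of this chain, with any positions missing after a failure drawn uniformly. Under $\QQ$, the variable $V$ has its $\PP_0$ law. Each position takes any given value with conditional probability at most $5/n$. The part of $\QQ$ on which the chain does not fail is within $\negl$ of $\PP_{Lk}$ restricted to $\mathcal A_{Lk}$, again by Lemma~\ref{lem:track}. So the total variation distance between the two laws of $S_{Lk}$ is at most the failure probability plus $\negl$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:free}}

\begin{proof}
Take $L=w+\lceil8\log_2n\rceil$, so that $\Delta_0=L\log n$ is within a constant factor of $\Delta$. If $m>c_0s^2/\Delta_0^3$, there is nothing to prove, so assume otherwise.

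Consider $\PP_{Lk}$ without conditioning on $\bm y$. The positions are distinct except with probability $s^2/n$. In that case put $\xs=\bm x/\|\bm x\|$, with $\bm x$ as in \eqref{eq:planted}. Run the algorithm on $\bm A$ and the rounded values of $y_r/(1-\sigma^2)$.

These values agree with the rounded noise-free measurements of $\xs$ except with probability $O(1/n)$. Indeed, by \eqref{eq:planted} and Gaussian tails, with probability $1-O(1/n)$ each unrounded value is within $\kappa=C2^{-L}\log n$ of $\langle\bm a_r,\xs\rangle^2$. The $\chi^2_1$ density is decreasing, so $\langle\bm a_r,\xs\rangle^2$ lies within $\kappa$ of $2^{-w}\mathbb Z$ with probability at most $\sqrt\kappa+4\kappa2^w\le n^{-3}$. A union bound over the rows proves the claim.

The algorithm thus succeeds under $\PP_{Lk}$ with probability at least $0.3$. Fix its random string so that this remains true. Use consecutive batches of $\lfloor c_0s/\Delta_0^4\rfloor$ rows, the last one possibly shorter, so that $T\le C\Delta^4(m+s)/s$. For each $\bm y$, the output $\hat{\bm x}$ is a function of a protocol with $B=bpT$, by \eqref{eq:sim}. Moreover, $\bm y\in[0,4\log n]^m$ except with probability $O(1/n)$.

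Success implies $\sum_j|\hat x_{i_j}|\ge n^{-1/4}$. Under the law $\QQ$ of Theorem~\ref{thm:main}, this sum has expectation at most $5s\,\EE\|\hat{\bm x}\|_1/n\le5s/\sqrt n$. Markov's inequality and Theorem~\ref{thm:main} give
\[
0.3\le5s\,n^{-1/4}+\frac{C\Delta^3\,bpT}{ns}+\frac Cs .
\]
The first and last terms are small under the hypotheses. Hence $bp(m+s)\ge c\,ns^2/\Delta^7$, which implies \eqref{eq:tradeoff}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:noisy}}

\begin{proof}
(a) We may assume $m\le s^2$. Given noise-free measurements of precision $w=\lceil\log_2(n/\tau)\rceil$, an algorithm can add the noise itself, using its random string. The result is within total variation distance $\sqrt m\,2^{-w}/\tau\le s/n$ of the noisy model. So Theorem~\ref{thm:free} applies.

(b) Take $L=1$. Then $\bm x$ has $s$ equal nonzero entries, $\|\bm x\|^2=4/5$ and $\sigma^2=1/5$. By \eqref{eq:planted}, $5\bm y/4$ has exactly the required law. Repeat the last two paragraphs of the previous proof.

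(c) Take $L=1$ again. Draw the entries of $\bm z$ independently from $\mathcal N(0,1+5\vartheta/4)$, and keep the conditional law of the $\bm u_j$ given $\bm z$. Given distinct positions, the rows of $\bm A$ under $\PP_{Lk}$ are independent centered Gaussians with covariance
\[
\bm I_n+\tfrac54\vartheta\,\bm x\bm x^T=\bm I_n+\vartheta\,\xs(\xs)^T .
\]
The models conditioned on $\bm y$ are unchanged, and $\bm y\in[0,4\log n]^m$ except with probability $2mn^{-8/9}$. The same two paragraphs apply.
\end{proof}

\end{document}
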